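\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\sech}{sech}

\title{Polynomial log-Sobolev bound for Ising--Kac models\\ beyond the mean-field regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For ferromagnetic Ising models on $\Z^d$ with a smooth interaction of finite range $R$, we prove
that the inverse log-Sobolev constant is at most a fixed power of $R\chi$, where $\chi$ is the
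susceptibility, as long as $\chi\le\exp(R^b)$ for a fixed $b>0$. The bound is uniform in the volume,
holds in every dimension, and assumes nothing about the rate at which $\chi$ diverges. In dimension
three, where mean-field behaviour is expected to end at $\chi\approx R^6$, critical slowing down is
therefore polynomial far into the non-Gaussian regime. For fixed $R$ the result does not extend all
the way to the critical point.

The proof rests on the observation that the Hubbard--Stratonovich field has an almost exact
\emph{continuous} translation symmetry. The resulting Ward identity is combined with the
monotonicity of the Glauber dynamics and an annealing of the external field.
\end{abstract}

\section{Main result and proof}

\subsection{Main result}

Let $d\ge1$, and let $K:\R^d\to[0,\infty)$ be even, continuous and supported in $[-1,1]^d$, with
$\int K=1$. We assume that, for some $a\in(0,1)$, its Fourier transform satisfies
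\begin{equation}\label{e:K}
  0\le \hat K(p)\le C_K\,e^{-|p|^a}.
\end{equation}
For example, any $a<1/2$ is allowed if $K=k*k$ with
$k(z)\propto\prod_i e^{-1/(1-4z_i^2)}1_{|z_i|<1/2}$.
For a positive integer $R$ set $J(z)=R^{-d}K(z/R)$.

Throughout, $\G$ is $\Z^d$ or a discrete torus of side larger than $2R$, distances are measured in
the supremum norm, and $B_r(x)$ is the ball of radius $r$, with $B_r=B_r(0)$. The Ising--Kac model on
a finite set $\Lambda\subset\G$, at inverse temperature $\beta$ and with external field
$h\in\R^\Lambda$, is given by
\begin{equation}
  \E_{\Lambda,h}F\propto\sum_{\sigma\in\{\pm1\}^\Lambda}
  \exp\Big(\frac\beta2\sum_{x,y\in\Lambda}J(x-y)\sigma_x\sigma_y+\sum_{x\in\Lambda}h_x\sigma_x\Big)F(\sigma).
\end{equation}
Its susceptibility, and its magnetisation in a constant field $h\ge0$, are
\begin{equation}
  \chi=\chi_\beta=\sup_{\Lambda\subset\Z^d}\sum_{y\in\Lambda}\E_{\Lambda,0}(\sigma_0\sigma_y),
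  \qquad
  m(\beta,h)=\sup_{\Lambda\subset\Z^d}\E_{\Lambda,h}(\sigma_0),
\end{equation}
where the suprema run over finite sets containing $0$. The susceptibility increases continuously to
infinity as $\beta\uparrow\beta_c(R)$, and $\beta_c(R)\to1$ as $R\to\infty$ when $d\ge2$, see
\cite{CP}. For $\beta<\beta_c(R)$ let $\mu$ be the unique zero-field Gibbs measure on $\G$. Its
log-Sobolev constant $\gamma$ is the best constant for which all local functions $g$ satisfy
\begin{equation}
  \ent_\mu(g^2)\le\frac2\gamma D(g),\qquad
  D(g)=\frac12\sum_x\E_\mu\big[(g(\sigma)-g(\sigma^x))^2\big].
\end{equation}
Here $\sigma^x$ is $\sigma$ with the spin at $x$ reversed. Fix any $\beta_0\ge2$.

\begin{theorem}\label{thm:lsi}
Let $\kappa=33(d+1)^3$. There is $R_0=R_0(d,K,\beta_0)$ such that the following holds for all
$R\ge R_0$ and $\beta\in[\frac14,\beta_0]$. If $\chi_\beta\le\exp(R^{a/5})$, then on $\Z^d$, and on
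every torus of side at least $(R\chi_\beta)^\kappa$,
\begin{equation}\label{e:main}
  \frac1\gamma\le(R\chi_\beta)^{\kappa}.
\end{equation}
\end{theorem}

For $\beta<\frac14$ the Dobrushin condition applies. Linear test functions show that
$1/\gamma\ge\chi_\beta/2$ on $\Z^d$. Thus the inverse log-Sobolev constant lies between two powers of
the susceptibility whenever $R\le\chi_\beta\le\exp(R^{a/5})$. Equivalently, a range that is
polylogarithmic in $\chi_\beta$ suffices for polynomial slowing down. We have made no attempt to
optimise $\kappa$.

The closest earlier result is due to Bauerschmidt and Dagallier \cite{BD}. For general ferromagnets
with normalised couplings they proved
\begin{equation}\label{e:BD}
  \frac1\gamma\le\frac12+\int_0^\beta e^{2\int_0^t\chi_s\,ds}\,dt .
\end{equation}
This is polynomial under the mean-field bound $\chi_\beta\le C/(\beta_c-\beta)$, but stretched
exponential if the susceptibility exponent exceeds $1$. For $d<4$, Kac models are predicted to leave
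the mean-field regime at $\chi\approx R^{2d/(4-d)}$, and to have the exponents of the
nearest-neighbour model from there on \cite{LBB}. The crossover scale is the one on which the
dynamics converges to the $\Phi^4_d$ equation \cite{MW,GMW}. In dimension three, \eqref{e:BD} is
therefore expected to be stretched exponential on all of
\begin{equation}
  R^6\ll\chi_\beta\le\exp(R^{a/5}),
\end{equation}
whereas \eqref{e:main} is polynomial there. These predictions are not used below.

The same method applies at every temperature, including $\beta=\beta_c(R)$. Consider the heat-bath
Glauber dynamics with rate one per site, and write $\E_+$ for its law when all spins are initially
$+1$.

\begin{theorem}\label{thm:plus}
Let $\alpha=1/(32(d+1)^2)$, $R\ge R_0$ and $\beta\in[\frac14,\beta_0]$. For
$R^{1/\alpha}\le t\le\exp(R^{a/5})$, the zero-field dynamics on $\Z^d$ satisfies
\begin{equation}
  m(\beta,0+)\le\E_+\sigma_0(t)\le m(\beta,t^{-\alpha})+t^{-\alpha}.
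\end{equation}
\end{theorem}

For the nearest-neighbour model, polynomial bounds at the critical point are known for $d=2$
\cite{LS}, using planar crossing estimates, and for $d\ge5$ \cite{BD}. For $d=4$, \eqref{e:BD} and
the susceptibility bound of \cite{AG} give a quasi-polynomial estimate. For $d=3$, polynomial decay of
the critical one-arm probability was proved recently \cite{OA}, but we know of no polynomial bound
for the Glauber dynamics of a finite-range Ising model beyond the crossover scale. Our argument needs
no planarity, reflection positivity or information on critical exponents.

\begin{remark}
The theorems fall short of the conjecture that slowing down is polynomial up to $\beta_c$ for a
\emph{fixed} interaction, and they do not cover the nearest-neighbour model. The upper restrictions
on $\chi_\beta$ and $t$ enter only through Lemma~\ref{lem:U}, which bounds the breaking of continuous
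translation symmetry by the lattice. Also, unlike \eqref{e:BD}, our bound is not uniform in
inhomogeneous external fields.
\end{remark}

\subsection{Strategy and preliminaries}

Let $M=\sum_x\sigma_x$. The main step shows that, for an increasing function $f$, the spatial
gradient of a local average of $x\mapsto\cov(f,\sigma_x)$ is controlled by the Dirichlet form of $f$
against $M$. We apply this to a single spin evolved by the dynamics. Its covariance with distant spins
is small at all times, so it can only have a small gradient if it is small everywhere. This gives
relaxation in equilibrium. Annealing the field converts it into relaxation from the plus state, and
known finite-size arguments then give Theorem~\ref{thm:lsi}.

Several ingredients have precedents. Ward identities for internal symmetries are classical, see
\cite{AS}; here the symmetry is spatial and only approximate. Testing increasing functions against a
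linear observable is the approach of \cite{FGZ} for random-cluster dynamics. Annealing through warm
starts appears, for example, in \cite{EEGP}. The final step uses the arguments of
Martinelli--Olivieri \cite{MO} and Cesi \cite{Ce}.

Constants $C$ depend only on $d,K,\beta_0$, and $R$ is always large in terms of these. In
particular $\frac12\le\sum_{x\in\Z^d}J(z-x)\le2$ for all $z\in\R^d$. Let $\nabla_xf$ be half the
difference between the values of $f$ at $\sigma_x=+1$ and at $\sigma_x=-1$. The heat-bath semigroup
$P_t$ has Dirichlet form
\begin{equation}\label{e:cD}
  \cD(f,g)=\sum_x\E\big[\sech^2(\lambda_x)\nabla_xf\,\nabla_xg\big],\qquad
  \lambda_x=h_x+\beta\sum_{y\ne x}J(x-y)\sigma_y,
\end{equation}
and $\cD(g):=\cD(g,g)\le D(g)/2$. We couple all dynamics through the same Poisson clocks and uniform
variables. This coupling is monotone in the initial condition, the boundary condition and the field.
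In particular $P_t$ preserves increasing functions. Applying the FKG inequality to $G\pm g$ and
$G'\pm g'$ gives the following comparison \cite{Ne}:
\begin{equation}\label{e:newman}
  |\nabla_xg|\le\nabla_xG\ \text{ and }\ |\nabla_xg'|\le\nabla_xG'\ \text{ for all }x
  \quad\Longrightarrow\quad|\cov(g,g')|\le\cov(G,G').
\end{equation}

For $h_0\ge0$ and an integer $\Xi\ge R$, we say that $(\mathrm H)$ holds if
\begin{equation}\tag{H}
  \cov_{\Lambda,h}(\sigma_x,\sigma_y)\le\Xi\,e^{-|x-y|/\Xi}
\end{equation}
for all fields $h\ge h_0$ and all finite subsets $\Lambda$ of $\Z^d$ or of a torus of side at least
$\Xi$.

\begin{lemma}\label{lem:static}
(i) If $\chi<\infty$, then $(\mathrm H)$ holds with $h_0=0$ and $\Xi=\lceil CR\chi\rceil$, and in
fact for fields of arbitrary signs.
(ii) If $h_0\in(0,1]$, then $(\mathrm H)$ holds with $\Xi=\lceil16R/h_0^2\rceil$.
\end{lemma}

\begin{proof}
(i) The inequality of Ding, Song and Sun \cite[Corollary 1.3]{DSS} states that
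$\cov_{\Lambda,h}(\sigma_x,\sigma_y)\le\E_{\Lambda,0}(\sigma_x\sigma_y)$ for every $h$. It therefore
suffices to treat $h=0$. The Simon--Lieb inequality \cite{Si,Li} states that, for $x\in S\subset\Lambda$
and $y\notin S$,
\[
  \E_{\Lambda,0}(\sigma_x\sigma_y)\le\sum_{u\in S,\,v\in\Lambda\setminus S}
  \E_{S,0}(\sigma_x\sigma_u)\,\beta J(u-v)\,\E_{\Lambda,0}(\sigma_v\sigma_y).
\]
For some $j\le\lceil4\beta_0\chi\rceil$, the shell $(j-1)R<|u|\le jR$ contributes at most
$1/(4\beta_0)$ to the susceptibility. For $S=\Lambda\cap B_{jR}(x)$, the coefficients on the
right-hand side then sum to at most $\frac12$, by the Griffiths inequality. Iteration gives the claim.

(ii) We follow \cite{LP}. By the GHS inequality we may take $h\equiv h_0$. Write the partition
function as a multi-affine polynomial $Z$ in the variables $z_x=e^{-2h_x}$ with constant term $1$. By
the Lee--Yang theorem it has no zero in the open unit polydisc, so
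$|\partial_{z_x}\log Z|\le(1-|z_x|)^{-1}$ there. For $x\ne y$, the covariance is the function
$4z_xz_y\partial_{z_x}\partial_{z_y}\log Z$ with all variables equal to $z=e^{-2h_0}$. By Cauchy's
estimate, this function is bounded by $4(1-|z|)^{-2}$ on the unit disc. It vanishes to order at least
$|x-y|/R$ at $z=0$, since every monomial of $\log Z$ has connected support in the interaction graph.
The Schwarz lemma on the disc of radius $e^{-h_0}$ gives the bound
$4(1-e^{-h_0})^{-2}e^{-h_0|x-y|/R}$.
\end{proof}

A plus boundary condition on $B_r$ amounts to a field of size at most $2\beta_0$ on the sites with
$|y|>r-R$. Switching this field on continuously, $(\mathrm H)$ gives
\begin{equation}\label{e:wired}
  \E^+_{B_r,h_0}(\sigma_0)\le m(\beta,h_0)+Cr^d\,\Xi\,e^{-r/\Xi}\qquad(r\ge R).
\end{equation}

\subsection{An approximate Ward identity}\label{sec:ward}

In this subsection and the next we assume $(\mathrm H)$, and fix integers $L,A,n$ with
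\begin{equation}\label{e:L}
  \Xi^{8d+8}\le L\le\exp(R^{2a/9}),\qquad A=\lceil L^{1/4}\rceil,\qquad n=\lceil L^{1/(4d+4)}\rceil.
\end{equation}
A quantity is \emph{negligible} if, for every $p$, it is bounded by $C_pL^{-p}$ with $C_p$ depending
only on $p,d,K,\beta_0$. We write $\eta$ for any such quantity. Let $\Lambda=(\Z/L\Z)^d$, regarded as a
subset of the continuous torus $(\R/L\Z)^d$. For a constant $u\ge h_0$, consider the Ising measure
on $\Lambda$ with the slowly varying field
\begin{equation}\label{e:h}
  h(z)=u+A\sum_{i=1}^d\big(1-\cos(2\pi z_i/L)\big).
\end{equation}
All estimates are uniform in $u$. Since $n\ge\Xi^2$, the quantity
\begin{equation}
  \tau=\max_x\sum_{y:|y-x|>n}\cov(\sigma_x,\sigma_y)
\end{equation}
is negligible. We write $\partial$ for the derivative in the first coordinate direction $e_1$.

By \eqref{e:K}, there is a smooth centred stationary Gaussian field $\zeta$ on the continuous torus
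with covariance $\beta J(z-z')$. Denote its law by $\Gamma$, and define a joint law of
$(\sigma,\varphi)$ proportional to
\begin{equation}\label{e:joint}
  \exp\Big(\sum_{x\in\Lambda}(\varphi(x)+h(x))\sigma_x\Big)\,\Gamma(d\varphi).
\end{equation}
The marginal of $\sigma$ is the Ising measure. Given $\varphi$, the spins are independent with means
$m_x=\tanh(\varphi(x)+h(x))$. Given $\sigma$, the field $\varphi$ has the law of
$\bar\varphi+\zeta$, where
\begin{equation}
  \bar\varphi(z)=\beta\sum_{x\in\Lambda}J(z-x)\sigma_x .
\end{equation}

Let $G$ be a smooth function of finitely many values of $\varphi$, which grows at most polynomially
together with its derivatives. Since $\Gamma$ is invariant under all real translations, the integral
\[
  \int G\big(\varphi(\cdot+se_1)\big)\prod_{x\in\Lambda}\cosh\big(\varphi(x+se_1)+h(x)\big)\,\Gamma(d\varphi)
\]
does not depend on $s\in\R$. Write $XG=\frac{d}{ds}G(\varphi(\cdot+se_1))|_{s=0}$. Differentiation at
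$s=0$ gives the Ward identity
\begin{equation}\label{e:ward}
  \E[XG]=\E[G\,(W-U)],
\end{equation}
where
\begin{equation}
  U=\sum_{y\in\Lambda}\partial\big[\log\cosh(\varphi+h)\big](y),\qquad
  W=\sum_{y\in\Lambda}m_y\,\partial h(y).
\end{equation}
The term $W$ is the force exerted by the inhomogeneous field. The term $U$ is the force exerted by the
lattice. It would vanish if the sum over $y$ were an integral.

\begin{lemma}\label{lem:U}
Let $k=\lfloor R^{a/4}\rfloor$. Then $\|U\|_{L^2}\le L^de^{-k}$, which is negligible.
\end{lemma}

\begin{proof}
Set $\psi=\varphi+h$. By \eqref{e:K}, $\|\partial^jK\|_\infty\le(Cj^{1/a})^j$ for $j\ge1$. Hence both
$|\partial^j\bar\varphi(z)|$ and the standard deviation of $\partial^j\zeta(z)$ are at most
$(Cj^{1/a}/R)^j$. Also $|\partial^jh|\le A(2\pi/L)^j\le R^{-j}$. Thus
\[
  \|\partial^j\psi(z)\|_{L^p}\le\sqrt p\,(Cj^{1/a}/R)^j\qquad(p\ge2).
\]
Fix $z$ and let $Y=\max_{1\le j\le k}|\partial^j\psi(z)|^{1/j}$. Taking $p=2k/j$ and summing over $j$
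gives $\|Y^k\|_{L^2}\le(Ck^{1/2+1/a}/R)^k$.

Let $P$ be the Taylor polynomial of degree $k$ of $s\mapsto\psi(z+se_1)$ at $0$. For complex $s$ with
$|s|\le1/(2Y)$ we have $|P(s)-P(0)|\le e^{1/2}-1<1$. On the strip $|\mathrm{Im}\,w|\le1$, the function
$\log\cosh w$ is analytic with derivative bounded by $2$. The $k$-th derivatives of $\log\cosh P$ and
of $\log\cosh\psi(z+se_1)$ agree at $s=0$, so Cauchy's estimate gives
$|\partial^k\log\cosh\psi(z)|\le2\,k!\,(2Y)^k$. Since $k^{3/2+1/a}\le R^{5/8}$, it follows that
\begin{equation}\label{e:kth}
  \|\partial^k\log\cosh\psi(z)\|_{L^2}\le(Ck^{3/2+1/a}/R)^k\le e^{-k}.
\end{equation}
For a smooth $L$-periodic function $g$ and $k\ge3$, Poisson summation and integration by parts give
\[
  \Big|\sum_{s=0}^{L-1}g'(s)\Big|=\Big|\sum_{j\ne0}\int_0^Lg'(s)e^{-2\pi ijs}\,ds\Big|\le\int_0^L|g^{(k)}(s)|\,ds.
\]
Apply this on each of the $L^{d-1}$ lattice lines parallel to $e_1$, and use \eqref{e:kth}. The
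resulting bound is negligible because $k\ge(\log L)^{9/8}-1$ by \eqref{e:L}.
\end{proof}

\begin{proposition}\label{prop:grad}
Let $f:\{\pm1\}^\Lambda\to[-1,1]$ be increasing. Set $Q=\cov(f,M)$ and
$w(z)=\cov(f,\bar\varphi(z))$. Then, for every $z$ in the continuous torus,
\begin{equation}\label{e:grad}
  |\partial w(z)|\le C\,\cD(f,M)+C\,\frac{An^d}{L}\,Q+\eta .
\end{equation}
\end{proposition}

\begin{proof}
Let $\tilde f=f-\E f$ and $F=\E[\tilde f\,|\,\varphi]$. Then $w(z)=\E[F\varphi(z)]$, and the derivative
of $F$ with respect to $\varphi(y)$ is $(1-m_y^2)\E[\nabla_yf\,|\,\varphi]$. The identity
\eqref{e:ward} with $G=F\varphi(z)$ reads
\begin{equation}\label{e:three}
  \partial w(z)=-\sum_y\E\big[\nabla_yf\,(1-m_y^2)\,\varphi(z)\,\partial\varphi(y)\big]
  +\E[\tilde f\varphi(z)W]-\E[\tilde f\varphi(z)U].
\end{equation}
The last term is negligible by Lemma~\ref{lem:U}.

For the first term, condition on $\sigma$. The variables $\varphi(z),\varphi(y),\partial\varphi(y)$
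are then Gaussian with bounded means and variances. Moreover
$1-m_y^2\le e^{2|\varphi(y)|}\sech^2h(y)$, and $\sech^2h(y)\le C\sech^2\lambda_y$. Since
$\nabla_yf\ge0$, the first term is at most $C\cD(f,M)$ in absolute value, by \eqref{e:cD}.

For the middle term, \eqref{e:ward} with $G=1$ shows that $\E W=\E U$ is negligible. Up to a
negligible error, the middle term is therefore
\[
  \sum_y\partial h(y)\cov(f,c_y),\qquad c_y(\sigma)=\E\big[\varphi(z)(m_y-\E m_y)\,\big|\,\sigma\big],
\]
and $|\partial h|\le CA/L$. The function $c_y$ depends on $\sigma$ through $\bar\varphi(z)$ and
$\bar\varphi(y)$, with bounded derivatives. Thus $|\nabla_xc_y|\le C$, and \eqref{e:newman} gives
$|\cov(f,c_y)|\le CQ$. We use this bound for the $O(n^d)$ sites with $|y-z|\le3n$.

If $|y-z|>3n$, then $\zeta(y)$ and $\zeta(z)$ are independent. With $b_y=\E[m_y\,|\,\sigma]$ it follows
that $\cov(f,c_y)=\cov(\tilde f\bar\varphi(z),b_y)$. Now
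\[
  |\nabla_x(\tilde f\bar\varphi(z))|\le C\,\nabla_x(f+\bar\varphi(z)),\qquad
  |\nabla_xb_y|\le\nabla_x\bar\varphi(y).
\]
By \eqref{e:newman} again, and since $n\ge R$,
\[
  \sum_{y:|y-z|>3n}|\cov(f,c_y)|\le C\sum_{y:|y-z|>3n}\cov\big(f+\bar\varphi(z),\bar\varphi(y)\big)\le C(Q+\tau).
\]
Inserting these bounds into \eqref{e:three} gives \eqref{e:grad}.
\end{proof}

\begin{proposition}\label{prop:eq}
For $t\ge L^{1/2}$, the variance $\var(P_tM)$ is negligible.
\end{proposition}

\begin{proof}
Fix $o\in\Lambda$ and apply Proposition~\ref{prop:grad} to the increasing function $f=P_t\sigma_o$.
Let $v_x(t)=\cov(f,\sigma_x)$, so that $Q(t)=\sum_xv_x(t)$. We have $v_x'(t)=-\cD(f,\sigma_x)\le0$.
Hence
\begin{equation}\label{e:tail}
  Q'(t)=-\cD(f,M),\qquad0\le v_x(t)\le\cov(\sigma_o,\sigma_x).
\end{equation}
In particular, the sites outside $B_n(o)$ contribute at most $\tau$ to $Q(t)$, at all times.

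Let $z\in B_{2n}(o)$. The point $z+5ne_1$ is at distance at least $3n$ from $o$, so
$w(z+5ne_1)\le C\tau$. Integrating \eqref{e:grad} between these two points gives
\[
  w(z)\le-Cn\,Q'(t)+C\,\frac{An^{d+1}}{L}\,Q(t)+\eta.
\]
On the other hand, the sum of $w(z)$ over the lattice points of $B_{2n}(o)$ is at least
$\frac\beta2(Q(t)-\tau)$. Therefore
\[
  Q(t)\le-Cn^{d+1}Q'(t)+C\,\frac{An^{2d+1}}{L}\,Q(t)+\eta .
\]
By \eqref{e:L}, $An^{2d+1}/L\le CL^{-1/4}$ and $n^{d+1}\le CL^{1/4}$. The middle term can thus be
absorbed, leaving $Q\le-CL^{1/4}Q'+\eta$. Since $Q(0)\le L^d$, Gronwall's inequality shows that $Q(t)$
is negligible for $t\ge L^{1/2}$. Finally, $\var(P_tM)=\sum_o\cov(P_{2t}\sigma_o,M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plus}}

The next proposition transfers the equilibrium estimate to the plus initial condition and to
arbitrarily large volumes. The field \eqref{e:h} was chosen for this purpose. It is nearly constant
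close to the origin, and far from the origin it acts as a plus boundary condition.

\begin{proposition}\label{prop:plus}
Assume $(\mathrm H)$ and \eqref{e:L}. Let $\G$ be $\Z^d$ or a torus of side at least $L$. The dynamics
on $\G$ with constant field $h_0$ satisfies
\begin{equation}
  \E_+\sigma_0(t)\le m(\beta,h_0)+\frac1L\qquad(t\ge L^{d+1}).
\end{equation}
\end{proposition}

\begin{proof}
Let $N=L^d$. For $0\le j\le AN$, let $\mu_j$ be the Ising measure on $\Lambda$ with the field
\eqref{e:h} and $u=h_0+j/N$, and let $P^{(j)}_t$ be its semigroup. Define a process $\xi$ on $\Lambda$
that starts from all plus and runs $P^{(j)}$ for time $L^{1/2}$, successively for $j=AN-1,\dots,0$.
Its total duration is $t_*=ANL^{1/2}\le L^{d+1}$.

The field of $\mu_{AN}$ is at least $A$ everywhere, so $\mu_{AN}$ is at negligible total variation
distance from the all plus configuration. The density $g=d\mu_{j+1}/d\mu_j\propto e^{M/N}$ satisfies
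$0\le\nabla_xg\le e^2/N$. Thus $e^2M/N\pm g$ are increasing, and so are their images under
$P_t^{(j)}$. By \eqref{e:newman},
\[
  \|\mu_{j+1}P^{(j)}_t-\mu_j\|_{\rm TV}^2\le\var_{\mu_j}(P^{(j)}_tg)\le\frac{e^4}{N^2}\var_{\mu_j}(P^{(j)}_tM).
\]
For $t=L^{1/2}$ this is negligible, by Proposition~\ref{prop:eq}. Summing the errors over the $AN$
stages, the law of $\xi(t_*)$ is at negligible distance from $\mu_0$.

Identify the ball $B_{L/4}$ in $\Lambda$ with the same ball in $\G$, and use the same updates there
for $\xi$ and for the dynamics $\sigma$ on $\G$. Outside this ball, the field acting on $\xi$ is always
at least $A$. The probability that $\xi$ has a minus spin there at some time before $t_*$ is thus at
most $CNt_*e^{-2A}$, which is negligible. On the complementary event, monotonicity gives
$\sigma\le\xi$ on $B_{L/4}$ up to time $t_*$. Hence
\[
  \E_+\sigma_0(t_*)\le\E_{\mu_0}(\sigma_0)+\eta.
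\]
The field of $\mu_0$ exceeds $h_0$ by at most $CA|y|^2/L^2$ at the site $y$. By $(\mathrm H)$, then
the FKG inequality, \eqref{e:wired} with $r=n$, and \eqref{e:L},
\[
  \E_{\mu_0}(\sigma_0)\le\E_{\Lambda,h_0}(\sigma_0)+\frac{CA\,\Xi^{d+3}}{L^2}
  \le m(\beta,h_0)+\eta+CL^{-3/2}.
\]
The claim follows because $\E_+\sigma_0(t)$ is nonincreasing in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
The lower bound holds because the dynamics from all plus dominates the stationary plus state, whose
magnetisation is $m(\beta,0+)$. For the upper bound, dominate the zero-field dynamics by the one with
field $h_0=t^{-\alpha}$. By Lemma~\ref{lem:static}(ii) and $R\le t^\alpha$, condition $(\mathrm H)$
holds with $\Xi\le17t^{3\alpha}$. Then $L=\lfloor t^{1/(d+1)}\rfloor$ satisfies \eqref{e:L}, and
Proposition~\ref{prop:plus} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lsi}}

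Take $h_0=0$ and $\Xi=\lceil CR\chi\rceil$ as in Lemma~\ref{lem:static}(i), and set
$T=2\,\Xi^{8(d+1)^2}$. Let $\G$ be $\Z^d$ or a torus of side at least $T$. Let $\sigma^\pm(t)$ be the
coupled zero-field dynamics started from all plus and all minus, and let
\[
  \rho(t)=\mathbb P\big(\sigma_0^+(t)\ne\sigma_0^-(t)\big)=\E_+\sigma_0(t).
\]
We first show that $\rho$ decays exponentially on the time scale $T$.

\begin{lemma}\label{lem:rho}
For all $t\ge0$ we have $\rho(t)\le2e^{-t/T}$.
\end{lemma}

\begin{proof}
We use the recursion of \cite{MO}, whose proof we recall. For $r\ge R$,
\begin{equation}\label{e:MO}
  \rho(2t)\le(5r)^d\rho(t)^2+Cr^d\,\Xi\,e^{-r/\Xi}.
\end{equation}
Indeed, $\sigma^+(t)$ and $\sigma^-(t)$ differ somewhere in $B_r$ with probability at most
$(5r)^d\rho(t)$. Given this, they differ at the origin at time $2t$ with probability at most
$\rho(t)$. Otherwise, both agree on $B_r$ with a coupled stationary copy. During $[t,2t]$ they then lie
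between the dynamics in $B_r$ with plus and with minus boundary condition, started from that copy.
The marginal of $\mu$ on $B_r$ lies between the two corresponding Gibbs measures. Hence these two
dynamics differ at the origin with probability at most $\E^+_{B_r,0}(\sigma_0)$, which is bounded by
\eqref{e:wired}. If $\G$ is a torus of side at most $2r+2R+1$, replace $B_r$ by $\G$, and the second
term is absent.

Since $\chi\le\exp(R^{a/5})$, the choice $L=\Xi^{8d+8}$ satisfies \eqref{e:L}. Proposition~\ref{prop:plus}
gives $\rho(t_0)\le1/L$ for $t_0=T/2$. Set
\[
  r_j=2^j\,\Xi^2,\qquad x_j=e^{-2^j}(20r_j)^{-d}.
\]
Then $\rho(t_0)\le x_0$. If $\rho(2^jt_0)\le x_j$, each term in \eqref{e:MO} with $r=r_j$ and
$t=2^jt_0$ is at most $x_{j+1}/2$. By induction $\rho(2^jt_0)\le e^{-2^j}$ for all $j\ge0$. The claim
follows as $\rho$ is nonincreasing.
\end{proof}

Next we factorise the entropy into blocks. Write $\ent_\Lambda$ and $\var_\Lambda$ for the entropy and
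variance under $\mu$ conditioned on the spins outside $\Lambda$, and set
\[
  V_x(g)=\E\var_{B_T(x)}(g).
\]
A \emph{rectangle} is a finite product of intervals. On a torus we require each factor to be either
the full cycle or at most three quarters of it.

\begin{lemma}\label{lem:block}
For every rectangle $\Lambda\subset\G$ and every local function $g$,
\begin{equation}\label{e:block}
  \E\ent_\Lambda(g^2)\le CT^d\sum_{x\in\Lambda}V_x(g),\qquad
  \E\var_\Lambda(g)\le CT^d\sum_{x\in\Lambda}V_x(g).
\end{equation}
\end{lemma}

\begin{proof}
The second inequality is the linearisation of the first, for which we follow \cite{Ce}. If all sides
of $\Lambda$ are at most $T$, then $\Lambda\subset B_T(x)$ for $x\in\Lambda$, and
$\E\ent_\Lambda\le\E\ent_{B_T(x)}$. Every probability measure $\pi$ on a finite set satisfies
$\ent_\pi(g^2)\le(2+\log(1/\min\pi))\var_\pi(g)$, see \cite[Appendix]{DS}. Here
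$\log(1/\min\pi)\le CT^d$, so \eqref{e:block} holds in this case.

Now let the longest side have length $s>T$. Cutting in this direction, we can write
$\Lambda=\Lambda'\cup\Lambda''$ in $\lfloor\sqrt s/20\rfloor$ ways, with pairwise disjoint overlaps
$\Lambda'\cap\Lambda''$, such that:
\begin{itemize}
\item $\Lambda'$ and $\Lambda''$ are rectangles whose side in this direction is at most $3s/4$;
\item $S'=\Lambda\setminus\Lambda'$ and $S''=\Lambda\setminus\Lambda''$ are at distance at least $\sqrt s$.
\end{itemize}
Fix the spins outside $\Lambda$. The spins in $S'$ and $S''$ interact only through the partition
function of the overlap, on which they act as bounded fields supported within distance $R$ of $S'$
and $S''$. The mixed derivatives of its logarithm are covariances. By Lemma~\ref{lem:static}(i), its
mixed second differences in the configurations on $S'$ and $S''$ are at most
\[
  Cs^{2d}\,\Xi\,e^{-(\sqrt s-2R)/\Xi}\le1/s.
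\]
So the joint law of these two configurations has density $1+O(1/s)$ with respect to the product of
its marginals. Under this condition, \cite[Proposition 2.1]{Ce} states that
\[
  \E\ent_\Lambda(g^2)\le(1+C/s)\big(\E\ent_{\Lambda'}(g^2)+\E\ent_{\Lambda''}(g^2)\big).
\]
Average over the decompositions. As the overlaps are disjoint, the best constant in \eqref{e:block}
for $\Lambda$ exceeds the largest one for the smaller rectangles by a factor of at most
$1+C/\sqrt s$. The side lengths decrease geometrically, so the product of these factors is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
It remains to bound $\sum_xV_x(g)$ by the Dirichlet form. Set $s=T^2$ and $r=T^3$. Let
$\Lambda_x=B_r(x)$, or $\Lambda_x=\G$ if $\G$ is a torus of side less than $4r$. Let $P^x_s$ be the
semigroup that updates only the spins in $\Lambda_x$, and let $\cD_x$ be its Dirichlet form.

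We claim that two coupled copies of this dynamics, started from any two configurations that agree
outside $B_T(x)$, differ at time $s$ with probability at most $\varepsilon=Cr^de^{-T}$. If
$\Lambda_x=\G$, this follows from Lemma~\ref{lem:rho}. Otherwise, note that a disagreement spreads only
along sequences of sites with steps of length at most $R$ whose clocks ring in order. With
$q=\lceil r/(5R)\rceil$, the probability that such a sequence starts in $\Lambda_x$ and makes $q$
steps before time $s$ is at most
\[
  |\Lambda_x|\big((3R)^d\,e\,s/q\big)^q\le|\Lambda_x|\,e^{-T}.
\]
If there is no such sequence, the two copies agree outside $B_{r/2}(x)$. On that ball they coincide
with the unrestricted dynamics with the same initial conditions, and these differ at a given site with
probability at most $\rho(s)\le2e^{-T}$. This proves the claim.

Let $\sigma$ have law $\mu$, and obtain $\sigma'$ by resampling $B_T(x)$ conditionally on the rest.
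The evolved configurations $\sigma(s)$ and $\sigma'(s)$ both have law $\mu$ and agree outside
$\Lambda_x$. By the claim and the Cauchy--Schwarz inequality,
\[
  V_x(P^x_sg)=\frac12\E\big[(P^x_sg(\sigma)-P^x_sg(\sigma'))^2\big]
  \le\frac\varepsilon2\,\E\big[(g(\sigma(s))-g(\sigma'(s)))^2\big]\le2\varepsilon\,\E\var_{\Lambda_x}(g).
\]
The spectral theorem gives $\|g-P^x_sg\|_{L^2}^2\le s\,\cD_x(g)$. Together with Lemma~\ref{lem:block},
this yields
\[
  V_x(g)\le2s\,\cD_x(g)+C\varepsilon T^d\sum_{y\in\Lambda_x}V_y(g).
\]
Sum over $x$, noting that only finitely many terms are nonzero because $g$ is local. Every site lies
in at most $(4r)^d$ of the sets $\Lambda_x$, and $C\varepsilon T^d(4r)^d\le\frac12$. Therefore
\begin{equation}\label{e:Vsum}
  \sum_xV_x(g)\le CT^{3d+2}\,\cD(g).
\end{equation}
Finally, apply Lemma~\ref{lem:block} with $\Lambda=\G$ on a torus. On $\Z^d$, let $\Lambda\uparrow\Z^d$,
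so that $\E\ent_\Lambda(g^2)\to\ent_\mu(g^2)$ by tail triviality of the unique Gibbs measure. With
\eqref{e:Vsum} we obtain
\[
  \ent_\mu(g^2)\le CT^{4d+2}D(g).
\]
Since $T^{4d+2}\le C(R\chi)^{32(d+1)^3}$ and $R$ is large, this implies \eqref{e:main}.
\end{proof}

\end{document}
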